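\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[hmargin=2.8cm,vmargin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sharp gradient regularity for tug-of-war games with noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic $C^{1,\gamma}$ estimate for tug-of-war with noise, with fixed or random step size. It holds for every exponent below the optimal one for the limit equation, and in the plane also for the optimal exponent. For the random step size game we obtain $|Du_\eps(x)-Du_\eps(y)|\le C(|x-y|+\eps)^\gamma$, locally uniform convergence of the gradients, and the bound $|Du_\eps|\le|\nu|+C\delta$ for payoffs within $\delta$ of a plane of slope $\nu$. In the plane, neither the exponent nor the order of the error in $\eps$ can be improved.
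\end{abstract}

\maketitle

\section{Introduction}

Value functions of tug-of-war games with noise are known to satisfy Lipschitz estimates, whereas their limits have H\"older continuous gradients. We show that the value functions themselves have this higher regularity down to the scale of one step, and that it can fail below that scale.

Tug-of-war was connected to the infinity Laplacian in \cite{PSSW}, and its noisy versions to the $p$-Laplacian in \cite{PS,MPR}. For the game of \cite{MPR}, with step size $\eps$, an asymptotic Lipschitz estimate was proved in \cite{LPS}. Arroyo, Blanc and Parviainen \cite{ABP1,ABP2} developed a Krylov--Safonov theory for dynamic programming principles (DPPs). From it, Blanc, Parviainen and Rossi \cite{BPR} derived asymptotic $C^{1,\gamma}$ estimates for a class of uniformly elliptic DPPs. Their method needs extremal inequalities for differences of solutions. These fail for tug-of-war with noise, and they list this case as a well-known open problem.

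Attouchi, Luiro and Parviainen \cite{ALP} introduced the random step size game, whose value satisfies
\[
u_\eps(x)=\frac{\alpha}{2\eps}\int_0^\eps\Big(\sup_{B_t(x)}u_\eps+\inf_{B_t(x)}u_\eps\Big)dt+\beta\fint_{B_\eps(x)}u_\eps .
\]
They proved that $Du_\eps$ is locally bounded, uniformly in $\eps$, and converges weakly along subsequences. For payoffs within $\delta$ of a plane of slope $\nu$ they obtained a Lipschitz estimate with an additive error of order $\eps$, and left the bound $|Du_\eps|\le|\nu|+C\delta$ open. We know of no earlier estimate beyond Lipschitz continuity for either game.

The limits of the value functions are $q$-harmonic, with $q\in(2,\infty)$ given by \eqref{q}. Let $\gamma_*=\gamma_*(n,q)$ be the supremum of the exponents for which $q$-harmonic functions in $\R^n$ satisfy an interior $C^{1,\gamma}$ estimate. Theorem~\ref{thm:main} shows that, for every $\gamma<\gamma_*$, a value function is locally within $C\eps^{1+\gamma}$ of a function of bounded $C^{1,\gamma}$ norm. It allows any distribution of the step size and any bounded running payoff, and so solves the problem stated in \cite{BPR}. In the plane, Theorem~\ref{thm:end} reaches the endpoint, which is the Iwaniec--Manfredi exponent \cite{IM}
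\begin{equation}\label{g0}
\gamma_0=\frac{q+\sqrt{q^2+12(q-1)}}{6(q-1)}\in\Big(\frac13,1\Big).
\end{equation}
For $n\ge3$ we reach the endpoint only up to a power of $\log(1/\eps)$, and provided that $q$-harmonic functions reach it (Proposition~\ref{prop:log}).

For the random step size game, Theorem~\ref{thm:grad} gives the interior estimates
\[
|Du_\eps(x)-Du_\eps(y)|\le C(|x-y|+\eps)^\gamma\qquad\text{and}\qquad|Du_\eps|\le|\nu|+C\delta .
\]
Theorem~\ref{thm:conv} replaces weak convergence of the gradients by locally uniform convergence, with a power rate for smooth data. Theorem~\ref{thm:sharp} shows that $u_\eps$ need not be differentiable, and that in the plane its gradient can jump by $c\eps^{\gamma_0}$.

The proof of Theorem~\ref{thm:main} is a compactness argument in the tradition of Avellaneda and Lin \cite{AL}, arranged as a blow-up as in Simon \cite{Si}. Its starting point is that a solution minus a \emph{plane} does satisfy extremal inequalities, whatever the slope. This treatment of large slopes comes from the PDE arguments of \cite{IS,APR}. We use the regularity of $q$-harmonic functions as an input, and do not reprove it by games. At the endpoint there are nontrivial blow-up limits, and the difficulty is that their size could drift over many scales. We exclude this by a flux which is exactly conserved for planar $q$-harmonic functions, and conserved up to summable errors for the game.

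\section{The game and its limit equation}

\subsection{The DPP}
Fix $n\ge2$, $\alpha\in(0,1)$, $\beta=1-\alpha$ and a Borel probability measure $\mu$ on $(0,1]$. Balls are open and $B_r=B_r(0)$. With probability $\beta$, a token at $x$ jumps to a uniformly distributed point of $B_\eps(x)$. Otherwise $t$ is drawn from $\mu$, and the winner of a fair coin toss moves the token within $B_{t\eps}(x)$. The corresponding operator is
\[
T_\eps u(x)=\frac\alpha2\int\Big(\sup_{B_{t\eps}(x)}u+\inf_{B_{t\eps}(x)}u\Big)d\mu(t)+\beta\fint_{B_\eps(x)}u .
\]
It is monotone, and commutes with translations, addition of constants and multiplication by real numbers. A bounded Borel function $u$ is a \emph{solution} in an open set $\Om$ if
\[
u(x)=T_\eps u(x)+\eps^2f(x)\qquad\text{whenever }B_\eps(x)\subset\Om .
\]
Here $f$ is a bounded running payoff, and $\|f\|=\sup|f|$. Constants $c,C>0$ depend only on $n,\alpha,\mu$ and the exponent $\gamma$, unless we say otherwise.

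The point mass at $1$ gives the game of \cite{MPR}. The \emph{random step size game} is the case where $\mu$ is Lebesgue measure and $f=0$. Its value in a bounded domain $\Om$, with bounded Borel payoff $F$, is the unique bounded Borel function with $u_\eps=T_\eps u_\eps$ in $\Om$ and $u_\eps=F$ outside. It is the limit of the iteration which starts from $\inf F$ in $\Om$, applies $T_\eps$ in $\Om$, and keeps the values $F$ outside \cite[Appendix A]{ALP}.

\subsection{The limit equation}
Put
\begin{equation}\label{q}
q=2+(n+2)\frac\alpha\beta\int t^2\,d\mu(t),\qquad
L_\xi\varphi=\Delta\varphi+(q-2)\frac{D^2\varphi\,\xi\cdot\xi}{|\xi|^2}\quad(\xi\ne0).
\end{equation}
A continuous function is \emph{$q$-harmonic} if it solves $\Delta_qv=\operatorname{div}(|Dv|^{q-2}Dv)=0$ weakly. By \cite{JLM}, this is equivalent to $L_{Dv}v=0$ in the viscosity sense, using only test functions whose gradient is nonzero at the contact point. For $\alpha=(p-2)/(n+p)$, the game of \cite{MPR} has $q=p$ and the random step size game has $q=(p+4)/3$.\footnote{The arXiv version of \cite{ALP}, whose numbering we use, calls the limit $p$-harmonic. The factor $\int_0^1t^2dt=1/3$ is missing in the last limit of its Appendix B. The correction only reparametrizes the range $(2,\infty)$.}

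Call $\gamma\in(0,1]$ \emph{admissible} if
\[
\|Dv\|_{C^{0,\gamma}(B_{1/2})}\le C\osc_{B_1}v
\]
for all $q$-harmonic $v$ in $B_1$. Thus $\gamma_*$ is the supremum of the admissible exponents. It is positive by \cite{Ur}, and $\gamma_*\le\gamma_0<1$ because of the function $U$ in Lemma~\ref{lem:liouville}. In the plane every $\gamma<\gamma_0$ is admissible \cite{STU}. In each dimension, $\gamma_0$ is admissible when $q$ is close enough to $2$ \cite{Oh}. Our proofs do not use these last two results.

\begin{lemma}\label{lem:cons}
If $\varphi\in C^3(\overline B_\eps(x))$ and $\xi=D\varphi(x)\neq0$, then
\[
\Big|T_\eps\varphi(x)-\varphi(x)-\frac{\beta\eps^2}{2(n+2)}L_\xi\varphi(x)\Big|
\le C\eps^3\Big(\sup_{B_\eps(x)}|D^3\varphi|+\frac{|D^2\varphi(x)|^2}{|\xi|}\Big).
\]
\end{lemma}

\begin{proof}
By Taylor's formula it suffices to treat $P(h)=\xi\cdot h+\frac12Xh\cdot h$ at the origin. Let $e=\xi/|\xi|$, $|h|\le r$ and $d=|h-re|$. Since $d^2\le2r(r-e\cdot h)$,
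\[
P(h)-P(re)\le-\frac{|\xi|d^2}{2r}+r|X|d\le\frac{r^3|X|^2}{2|\xi|}.
\]
Thus $\sup_{B_r}P=P(re)$ up to this error, and likewise $\inf_{B_r}P=P(-re)$. Finally, $P(re)+P(-re)=r^2Xe\cdot e$ and $\fint_{B_\eps}P=\eps^2\operatorname{tr}X/(2(n+2))$.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $u_j$ be solutions in $\Om$ with $\eps_j\to0$ and $\|f_j\|\to0$. Let $a_j\in\R^n$ be such that $w_j=u_j-a_j\cdot x$ is locally uniformly bounded. Then, along a subsequence, $w_j$ converges locally uniformly to a continuous function $w$, and one of the following holds:
\begin{enumerate}
\item $a_j\to a$ and $w+a\cdot x$ is $q$-harmonic;
\item $|a_j|\to\infty$ and $L_ew=0$ for a constant unit vector $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Step 1: Compactness.} Write $\delta^2w(x,h)=w(x+h)+w(x-h)-2w(x)$ and
\[
\mathcal L^+_\eps w(x)=\frac1{2\eps^2}\Big(\alpha\sup_{|h|<\eps}\delta^2w(x,h)+\beta\fint_{B_\eps}\delta^2w(x,h)\,dh\Big),
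\]
and define $\mathcal L_\eps^-$ with the infimum. By \cite{ABP1,ABP2}, there are $\eps_0,\sigma,C>0$ such that a bounded Borel function with $\mathcal L^+_\eps w\ge-\rho$ and $\mathcal L_\eps^-w\le\rho$ in $B_2$, where $\eps<\eps_0$, satisfies
\[
|w(x)-w(y)|\le C(\sup|w|+\rho)(|x-y|^\sigma+\eps^\sigma),\qquad x,y\in B_1.
\]
For $r\le\eps$, the number $\sup_{B_r(x)}u+\inf_{B_r(x)}u-2u(x)$ lies between the infimum and the supremum of $\delta^2u(x,h)$ over $|h|<\eps$: pair an almost extremal point with its reflection in $x$. Since $\delta^2w_j=\delta^2u_j$, the estimate applies locally to $w_j$, with constants independent of $a_j$. The Arzel\`a--Ascoli argument \cite[Lemma 4.2]{MPR} gives the continuous limit $w$.

{\bf Step 2: The equation.} We argue as in \cite{BS}. We may assume that $a_j\to a$, or that $|a_j|\to\infty$ and $a_j/|a_j|\to e$. Suppose that $\varphi$ is smooth and $w-\varphi$ has a strict local maximum at $x_0$. In the first case assume also that $a+D\varphi(x_0)\neq0$. There are $x_j\to x_0$ which maximize $w_j-\varphi$ near $x_0$ up to an error $\eps_j^3$. With $\varphi_j=\varphi+a_j\cdot x$, monotonicity gives
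\[
-\eps_j^2\|f_j\|\le T_{\eps_j}u_j(x_j)-u_j(x_j)\le T_{\eps_j}\varphi_j(x_j)-\varphi_j(x_j)+\eps_j^3 .
\]
As $|D\varphi_j(x_j)|$ is bounded below, Lemma~\ref{lem:cons} yields $L_\xi\varphi(x_0)\ge0$, with $\xi=a+D\varphi(x_0)$ or $\xi=e$, respectively. Local minima are treated in the same way.
\end{proof}

\section{Asymptotic $C^{1,\gamma}$ estimate}

Fix $\gamma\in(0,1)$ and define
\begin{gather*}
E(u,r)=\min_{a\in\R^n}\osc_{B_r}(u-a\cdot x),\qquad\Theta(u,r)=r^{-1-\gamma}E(u,r),\\
u^r(x)=r^{-1-\gamma}(u(rx)-u(0)).
\end{gather*}
Then $\Theta(u^r,R)=\Theta(u,rR)$. If $u$ is a solution, so is $u^r$, with step size $\eps/r$ and running payoff $r^{1-\gamma}f(rx)$. Since $E$ is nondecreasing in $r$,
\begin{equation}\label{doub}
\Theta(u,r)\le(R/r)^2\,\Theta(u,R)\qquad\text{for }r\le R.
\end{equation}
Suppose that $\Theta(u,\cdot)\le N$ on $[r,R]$. For $r\le\rho\le\rho'\le\min(2\rho,R)$, optimal slopes in $B_\rho$ and $B_{\rho'}$ differ by at most $CN\rho^\gamma$. Summing a geometric series shows that an optimal slope $a$ in $B_r$ satisfies
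\begin{equation}\label{slope}
\osc_{B_\rho}(u-a\cdot x)\le CN\rho^{1+\gamma}\qquad\text{for }r\le\rho\le R.
\end{equation}

\begin{lemma}\label{lem:blow}
Let $u_j$ be solutions in $B_1$ with $\|f_j\|\le1$. Suppose that $r_j\to0$, $\eps_j/r_j\to0$, $\Theta(u_j,\cdot)\le1$ on $[r_j,1]$, and $\Theta(u_j,r_j)\ge\tau>0$. Then a subsequence of $u_j^{r_j}$ converges locally uniformly in $\R^n$ to a nonaffine $q$-harmonic function $V$ with $V(x)=O(|x|^{1+\gamma})$ at infinity.
\end{lemma}

\begin{proof}
Let $a_j$ be an optimal slope for $u_j^{r_j}$ in $B_1$, and let $w_j=u_j^{r_j}-a_j\cdot x$. By \eqref{slope}, $|w_j|\le CR^{1+\gamma}$ in $B_R$ for $1\le R\le1/r_j$. Lemma~\ref{lem:limit} and a diagonal argument give an entire limit $w$ with this growth and with $E(w,1)\ge\tau$. If $L_ew=0$, then $w$ is harmonic after a linear change of variables. Its growth is subquadratic, so it is affine, a contradiction. Hence the first alternative of Lemma~\ref{lem:limit} holds.
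\end{proof}

\begin{theorem}\label{thm:main}
Let $0<\gamma<\gamma_*$ and $0<\eps\le1$. Let $u$ be a solution in $B_4$, let $\ell$ be any affine function, and put $M=\sup_{B_4}|u-\ell|+\|f\|$. Then there is a function $g$ with
\begin{equation}\label{main}
\|g-\ell\|_{C^{1,\gamma}(B_3)}\le CM,\qquad\sup_{B_3}|u-g|\le CM\eps^{1+\gamma}.
\end{equation}
In particular, for $x,y\in B_3$,
\[
\Big|u(x)-2u\Big(\frac{x+y}2\Big)+u(y)\Big|\le CM\big(|x-y|^{1+\gamma}+\eps^{1+\gamma}\big).
\]
\end{theorem}

\begin{proof}
We first show that every solution in $B_1$ satisfies
\begin{equation}\label{decay}
\Theta(u,r)\le C\big(\Theta(u,1)+\|f\|\big)\qquad\text{for }\eps\le r\le1.
\end{equation}
The assumption $\gamma<\gamma_*$ is used only in Step 2.

{\bf Step 1: Blow-up.} If \eqref{decay} fails, there are solutions $u_j$ with
\[
\sup_{[\eps_j,1]}\Theta(u_j,\cdot)>j^3\big(\Theta(u_j,1)+\|f_j\|\big).
\]
By \eqref{doub} we have $j\eps_j<1$, and restricting the supremum to $[j\eps_j,1]$ loses at most a factor $j^2$. After multiplying $u_j$ by a constant,
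\begin{equation}\label{bad}
\sup_{[j\eps_j,1]}\Theta(u_j,\cdot)=1,\qquad\Theta(u_j,1)+\|f_j\|\le1/j.
\end{equation}
Choose $s_j\in[j\eps_j,1]$ with $\Theta(u_j,s_j)\ge1/2$. Then $s_j^2\le2/j$ by \eqref{doub}. Along a subsequence, $u_j^{s_j}$ converges to a function $V$ as in Lemma~\ref{lem:blow}.

{\bf Step 2: Liouville argument.} Take an admissible $\gamma'>\gamma$. By scaling, the $\gamma'$-H\"older seminorm of $DV$ in $B_R$ is $O(R^{\gamma-\gamma'})$ as $R\to\infty$. Thus $V$ is affine. This contradiction proves \eqref{decay}.

{\bf Step 3: Mollification.} For $x\in B_3$, let $a(x)$ be an optimal slope for $u$ in $B_\eps(x)$. Applying \eqref{decay} and \eqref{slope} in $B_1(x)$ gives
\begin{equation}\label{taylor}
|u(y)-u(x)-a(x)\cdot(y-x)|\le CMr^{1+\gamma},\qquad y\in B_r(x),\ \eps\le r\le1.
\end{equation}
The case $r=1$ shows that $|a(x)-D\ell|\le CM$. If $\eps\le|x-x'|\le1/2$, comparing \eqref{taylor} at $x$ and $x'$ with $r=2|x-x'|$ gives $|a(x)-a(x')|\le CM|x-x'|^\gamma$. Let $g$ be the convolution of $u$ with a standard radial mollifier supported in $B_\eps$. This operation preserves affine functions, so \eqref{taylor} with $r=\eps$ gives
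\[
|g-u|\le CM\eps^{1+\gamma},\qquad|Dg-a|\le CM\eps^\gamma,\qquad|D^2g|\le CM\eps^{\gamma-1}.
\]
The last bound controls $Dg(x)-Dg(x')$ when $|x-x'|\le\eps$. The bounds involving $a$ control it otherwise.
\end{proof}

\section{The endpoint exponent}

We need a quantitative comparison with $q$-harmonic functions. Let $u$ be a solution in $B_4$ with $|u|\le H$ and $\eps+\|f\|\le1$. Apply Theorem~\ref{thm:main} with the exponent $\gamma_*/2$, and then Lemma~\ref{lem:rate} in $B_1$. This gives a $q$-harmonic function $v$ in $B_1$ with
\begin{equation}\label{approx}
\sup_{B_1}|u-v|\le C(\eps+\|f\|)^\kappa,
\end{equation}
where $C,\kappa>0$ may depend on $H$.

Now let $n=2$ and $\gamma=\gamma_0$. By Lemma~\ref{lem:liouville}, each limit in Lemma~\ref{lem:blow} has the form
\begin{equation}\label{family}
V(x)=b+A\,U(\mathcal O(x-z)),
\end{equation}
where $A>0$, $\mathcal O$ is a rotation, and $U$ is a fixed function, homogeneous of degree $1+\gamma$, with $E(U,1)=1$. The \emph{center} $z$ is the only critical point of $V$. The \emph{amplitude} $A$ equals $\lim_{R\to\infty}\Theta(V,R)$. If $z=0$, then $\Theta(V,\cdot)\equiv A$.

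\begin{lemma}[Conservation of amplitude]\label{lem:amp}
Let $n=2$ and $\gamma=\gamma_0$, and let $u_j$ be solutions in $B_1$ with $\|f_j\|\le1$. Suppose that $s_j\le t_j$, $\eps_j/s_j\to0$, $t_j\to0$, and
\[
\Theta(u_j,\cdot)\le1\ \text{ on }[s_j,1],\qquad\Theta(u_j,\cdot)\ge\tau>0\ \text{ on }[s_j,t_j].
\]
If $u_j^{s_j}\to V$ and $u_j^{t_j}\to W$ locally uniformly, then $V$ and $W$ have the same amplitude.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\tau$.

{\bf Step 1: Approximation at every scale.} For any choice of $r_j\in[s_j,t_j]$, every subsequence of $u_j^{r_j}$ has a further subsequence converging to some $Z$ of the form \eqref{family}. Here $Z(0)=0$ and $A\le1$. Since $|D^2U(x)|\le C|x|^{\gamma-1}$,
\[
\tau\le E(Z,1)\le CA(1+|z|)^{\gamma-1}.
\]
Hence $A\ge c$ and $|z|\le\Lambda/2$ for a constant $\Lambda\ge1$. All these limits therefore satisfy $|Z|\le C$ in $B_{16\Lambda}$, and $|DZ|\ge c$ on the annulus $S=\{\Lambda\le|x|\le2\Lambda\}$.

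It follows that $|u_j^r|\le C$ in $B_{16\Lambda}$ for all large $j$ and all $r\in[s_j,t_j]$. By \eqref{approx}, rescaled, there are $q$-harmonic functions $v_{j,r}$ in $B_{4\Lambda}$ with
\begin{equation}\label{vjr}
|u_j^r-v_{j,r}|\le C\eta_j(r)^\kappa,\qquad\eta_j(r)=\eps_j/r+r^{1-\gamma}.
\end{equation}
They are bounded in $C^{1,\sigma}(B_{3\Lambda})$, where $\sigma=\gamma_*/2$. Thus $u_j^{r_j}\to Z$ implies $v_{j,r_j}\to Z$ in $C^1(S)$. Consequently $|Dv_{j,r}|\ge c$ on $S$ for all large $j$ and all $r\in[s_j,t_j]$.

{\bf Step 2: Neighboring scales.} Let $Q$ be the flux of Lemma~\ref{lem:flux}, and put $Q_j(r)=Q(v_{j,r},\Lambda)$. Suppose that $1\le\lambda\le2$ and $r,\lambda r\in[s_j,t_j]$, and set $\tilde v(x)=\lambda^{-1-\gamma}v_{j,r}(\lambda x)$. The field $\Phi$ which defines $Q$ is homogeneous of degree $-1/\gamma$. Together with Lemma~\ref{lem:flux}, this gives
\[
Q(\tilde v,\Lambda)=Q(v_{j,r},\lambda\Lambda)=Q_j(r).
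\]
By \eqref{vjr}, both $\tilde v$ and $v_{j,\lambda r}$ are within $C\eta_j(r)^\kappa$ of $u_j^{\lambda r}$ in $B_{3\Lambda/2}$. Both are bounded in $C^{1,\sigma}$ there. By interpolation, their gradients on $\partial B_\Lambda$ differ by at most $C\eta_j(r)^{\kappa'}$, where $\kappa'=\kappa\sigma/(1+\sigma)$. These gradients stay away from the origin, outside which $\Phi$ is smooth. Hence
\[
|Q_j(\lambda r)-Q_j(r)|\le C\eta_j(r)^{\kappa'}.
\]

{\bf Step 3: Summation.} Summing over the radii $r=2^is_j\le t_j$ gives
\[
|Q_j(t_j)-Q_j(s_j)|\le C(\eps_j/s_j)^{\kappa'}+Ct_j^{(1-\gamma)\kappa'}\to0.
\]
So $Q(V,\Lambda)=Q(W,\Lambda)$. By Lemma~\ref{lem:flux}, this flux determines the amplitude.
\end{proof}

\begin{theorem}\label{thm:end}
If $n=2$, then \eqref{decay} and Theorem~\ref{thm:main} hold with $\gamma=\gamma_0$.
\end{theorem}

\begin{proof}
It suffices to prove \eqref{decay}. If it fails, take $u_j$, $s_j$ and $V$ from Step 1 of the proof of Theorem~\ref{thm:main}. The function $\Theta(V,\cdot)$ is continuous and positive on $[1,\infty)$, and tends to the amplitude $A>0$. Fix $\tau$ with $0<\tau<\inf_{R\ge1}\Theta(V,R)$, so that $\tau<A$. For large $j$ let
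\[
t_j=\inf\{r\in[s_j,1]:\Theta(u_j,r)<\tau\}.
\]
By \eqref{doub} and \eqref{bad} we have $\Theta(u_j,r)\le r^{-2}/j$, so $t_j\to0$. Since $\Theta(u_j,s_jR)\to\Theta(V,R)$ locally uniformly in $R\ge1$, we have $t_j/s_j\to\infty$. Also $\Theta(u_j,\cdot)\ge\tau$ on $[s_j,t_j)$, and the monotonicity of $E$ gives $\Theta(u_j,t_j)=\tau$.

Along a subsequence, $u_j^{t_j}$ converges to some $W$ of the form \eqref{family}, with $\Theta(W,1)=\tau$ and $\Theta(W,R)\ge\tau$ for all $R\in(0,1)$. The center of $W$ is the origin. Indeed, $W$ would otherwise be smooth near the origin, and then $\Theta(W,R)=O(R^{1-\gamma})$ as $R\to0$. Thus $W$ has amplitude $\tau<A$, contrary to Lemma~\ref{lem:amp}.
\end{proof}

In higher dimensions we have no conserved flux, and we lose a logarithmic factor.

\begin{proposition}\label{prop:log}
If $\gamma_*$ is admissible, then Theorem~\ref{thm:main} holds for $\gamma=\gamma_*$ with $C$ replaced by $C(\log(3/\eps))^C$.
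\end{proposition}

\begin{proof}
Again it suffices to consider \eqref{decay}. Assume that $\Theta(u,1)+\|f\|\le1$. Put $N(r)=\max\{1,\sup_{[r,1]}\Theta(u,\cdot)\}$ and $\eta(r)=\eps/r+r^{1-\gamma}$. There is a large constant $K$ such that $|u^r|\le KN(r)$ in $B_4$ whenever $K\eps\le r\le1/K$ and $\Theta(u,r)\ge N(r)/4$. Otherwise the functions $u/N(r)$ would provide a sequence contradicting Lemma~\ref{lem:blow}. For such $r$, \eqref{approx} and admissibility give
\begin{equation}\label{block}
\Theta(u,\lambda r)\le CN(r)\big(1+\lambda^{-2}\eta(r)^\kappa\big),\qquad0<\lambda\le1.
\end{equation}
By \eqref{doub} we may assume that $K\eps<1/K$. On $[K\eps,1/K]$ we have $\log(1/\eta(r))\ge c\min\{\log(r/\eps),\log(1/r)\}$. Using logarithmic lengths which grow geometrically from both ends, divide this range into at most $C\log\log(3/\eps)$ intervals $[s,t]$, each satisfying $(t/s)^2\eta(r)^\kappa\le1$ for all $r\in[s,t]$.

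Suppose that $N(s)>N(t)$ for one of these intervals. Choose a point $r$ of $\{\rho\in[s,t]:\Theta(u,\rho)>N(t)\}$ which is at least half the supremum of this set. By \eqref{doub}, $N(r)\le4N(t)\le4\Theta(u,r)$. Then \eqref{block} gives $N(s)\le CN(t)$. Multiply these inequalities over all the intervals, and use \eqref{doub} at the two ends.
\end{proof}

\section{Estimates and uniform convergence of the gradient}

In this section and the next we consider the random step size game.

\begin{theorem}\label{thm:grad}
Let $0<\gamma<\gamma_*$, or let $n=2$ and $\gamma=\gamma_0$. Let $u$ be a solution in $B_4$ with $\eps\le1/4$ and $|u-\nu\cdot x-b|\le\delta$. Then
\begin{equation}\label{lip}
|u(x)-u(y)|\le(|\nu|+C\delta)|x-y|\qquad\text{for }x,y\in B_2.
\end{equation}
Let $g$ be as in \eqref{main}, with $\ell=\nu\cdot x+b$. At all points $x,y\in B_1$ where $u$ is differentiable,
\begin{align}
|Du(x)-Dg(x)|&\le C\delta\eps^\gamma+C|\nu|\alpha^{1/\eps},\label{close}\\
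|Du(x)-Du(y)|&\le C(|x-y|+\eps)^\gamma\osc_{B_4}u.\label{holder}
\end{align}
\end{theorem}

If the payoff satisfies $|F-\nu\cdot x-b|\le\delta$, then so does the value \cite[Lemma 4.1]{ALP}. Hence $|Du_\eps|\le|\nu|+C\delta/r$ almost everywhere in $B_{2r}(z_0)$ whenever $B_{4r}(z_0)\subset\Om$ and $\eps\le r/4$. This is the bound left open in \cite[Section 4]{ALP}.

\begin{proof}
Estimating the symmetric difference of two balls gives, for every bounded Borel function $w$,
\begin{equation}\label{avg}
\Big|\fint_{B_\eps(x+h)}w-\fint_{B_\eps(x)}w\Big|\le\frac{C|h|}\eps\osc_{B_{2\eps}(x)}w,\qquad|h|\le\eps.
\end{equation}

{\bf Step 1: Overlap.} By \eqref{main}, $\osc_{B_{2\eps}(x)}(u-\ell)\le C\delta\eps$ for $x\in B_2$. We insert this in the overlap argument of \cite[Theorem 3.2]{ALP}. Let $x,y\in B_2$ and $d=|x-y|\le\eps$. Since $B_t(x)\subset B_{t+d}(y)$, a shift in $t$ gives
\[
\int_0^\eps\Big(\sup_{B_t(x)}u-\sup_{B_t(y)}u\Big)dt\le d\Big(\sup_{B_{\eps+d}(y)}u-u(y)\Big)\le d\big(|\nu|(\eps+d)+C\delta\eps\big).
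\]
The same bound holds for the infima: replace $u$ by $-u$ and exchange $x$ and $y$. By \eqref{avg}, the averages of $u$ over $B_\eps(x)$ and $B_\eps(y)$ differ by at most $(|\nu|+C\delta)d$. The DPP now gives
\[
u(x)-u(y)\le(|\nu|+C\delta)d+|\nu|d^2/\eps .
\]
Subdividing a segment into arbitrarily short pieces proves \eqref{lip}.

{\bf Step 2: Contraction.} Fix $x_0\in B_1$ and $|h|<\eps$. Put $a=Dg(x_0)$, $J=\lfloor1/\eps\rfloor-1$, and
\[
m_k=\sup_{x\in B_{k\eps}(x_0)}|u(x+h)-u(x)-a\cdot h|,\qquad1\le k\le J.
\]
By \eqref{lip} and \eqref{main}, $m_J\le C(|\nu|+\delta)|h|$. Let $k<J$, $x\in B_{k\eps}(x_0)$ and $t\le\eps$. Translation by $h$ shows that
\[
\Big|\sup_{B_t(x+h)}u-\sup_{B_t(x)}u-a\cdot h\Big|\le m_{k+1},
\]
and likewise for the infima. By \eqref{main}, the oscillation of $u-a\cdot x$ in $B_{(k+2)\eps}(x_0)$ is at most $C\delta k^2\eps^{1+\gamma}$. So the DPP and \eqref{avg} give
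\[
m_k\le\alpha m_{k+1}+C\delta k^2\eps^\gamma|h|.
\]
Since $\sum\alpha^kk^2<\infty$ and $\alpha^{1/\eps}\le C\eps$, iteration yields $m_1\le C(\delta\eps^\gamma+|\nu|\alpha^{1/\eps})|h|$. Letting $h\to0$ proves \eqref{close}. Finally, \eqref{holder} follows from \eqref{main} and \eqref{close} with $\nu=0$ and $\delta=\osc_{B_4}u$.
\end{proof}

\begin{theorem}\label{thm:conv}
Let $\Om$ be a bounded domain with a uniform exterior sphere condition, and let $F\in C(\R^n)$ be bounded. Let $u_\eps$ be the value with payoff $F$, and let $v$ be the $q$-harmonic function with boundary values $F$. Then, for every compact $K\subset\Om$,
\[
\|Du_\eps-Dv\|_{L^\infty(K)}\to0\qquad\text{as }\eps\to0.
\]
If $\Om$ and $F$ are of class $C^2$, this norm is $O(\eps^{\kappa})$ for some $\kappa>0$.
\end{theorem}

\begin{proof}
Constants here may depend on $\Om$, $K$ and $F$. By Lemma~\ref{lem:limit}, every sequence $\eps\to0$ has a subsequence along which $u_\eps$ converges locally uniformly to a $q$-harmonic function. For $y\in\partial\Om$ and $\lambda>0$ there is $H$ with $|F(x)-F(y)|\le\lambda+H|x-y|^2$. By Lemma~\ref{lem:bdry}, the limit therefore has boundary values $F$. Hence $u_\eps\to v$ locally uniformly.

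Fix $\gamma<\gamma_*$ and cover $K$ by finitely many small balls. In each of them, take $g$ from \eqref{main} and interpolate $D(g-v)$ between the supremum norm and the $C^{1,\gamma}$ norm of $g-v$. With \eqref{close}, this gives
\[
\|Du_\eps-Dv\|_{L^\infty(K)}\le C\eps^\gamma+C\sup_{K'}|u_\eps-v|^{\gamma/(1+\gamma)}
\]
for a compact set $K'\subset\Om$. This proves the convergence.

In the $C^2$ case we may take $H=C/\lambda$. Optimizing $\lambda$ in Lemma~\ref{lem:bdry} gives $|u_\eps-F|\le C(\dist(\cdot,\partial\Om)+\eps)^{1/2}$ in $\Om$. Lemma~\ref{lem:rate} then gives a power rate for $\sup_\Om|u_\eps-v|$.
\end{proof}

\section{Sharpness}

Suppose that \eqref{holder} holds for all solutions with some exponent $\gamma$. Using a $q$-harmonic function as the payoff and applying Theorem~\ref{thm:conv}, we see that $\gamma$ is admissible. So no exponent above $\gamma_*$ is possible. This also shows that $\gamma_0$ is admissible in the plane for every $q>2$. We next show that the error term is necessary.

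\begin{theorem}\label{thm:sharp}
Let $u_\eps$ be the value in $\Om=(-1,1)^n$ with payoff
\[
F=\mathbf 1_{\{|x_1|\ge1\}}-\mathbf 1_{\{\max_{i\ge2}|x_i|\ge1\}}.
\]
For every $\eps\in(0,1)$, the function $u_\eps$ is not differentiable at the origin. If $n=2$, there is $c>0$ such that, for all small $\eps$,
\[
u_\eps(he_1)-u_\eps(0)\ge c\,\eps^{\gamma_0}|h|\qquad\text{for }|h|\le\eps.
\]
In particular, the essential oscillation of $Du_\eps$ in every disc about the origin is then at least $2c\eps^{\gamma_0}$.
\end{theorem}

\begin{proof}
{\bf Step 1: Monotonicity.} Let $\mathcal C$ be the class of bounded Borel functions on $\R^n$ which are even in each variable, nondecreasing in $|x_1|$, and nonincreasing in $|x_i|$ for $i\ge2$. Suppose that $x$ and $x'$ differ only in the $i$th coordinate, with $0\le x_i<x_i'$. Reflection in their bisecting hyperplane maps $B_t(x)\setminus B_t(x')$ onto $B_t(x')\setminus B_t(x)$. It changes only the $i$th coordinate, and on this set does not decrease its absolute value. Hence taking the supremum, the infimum or the average over balls of radius $t$ preserves $\mathcal C$.

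A function in $\mathcal C$ with values in $[-1,1]$ stays in $\mathcal C$ when it is replaced by $F$ outside $\Om$. The iteration which constructs the value thus shows that $u_\eps\in\mathcal C$ and $|u_\eps|\le1$.

{\bf Step 2: The corner.} Put $G(h)=u_\eps(he_1)-u_\eps(0)$. For $h\ge0$ and almost every $t>0$, we have $\sup_{B_t(he_1)}u_\eps=u_\eps(0)+G(h+t)$. Subtract the DPP at $0$ from the DPP at $he_1$. By Step 1 the infima and the averages contribute nonnegatively, so
\[
G(h)\ge\frac\alpha{2\eps}\int_0^\eps\big(G(h+t)-G(t)\big)dt,\qquad0\le h<1.
\]
For $h\le\eps$ the integral equals $\int_0^h(G(\eps+t)-G(t))dt$, which is at least $h(G(\eps)-G(h))$. For $h\ge\eps$ it is at least $\frac\eps2(G(h+\eps/2)-G(h))$. Therefore
\begin{align}
G(h)&\ge\frac{\alpha h}{3\eps}G(\eps)&&(0\le h\le\eps),\label{corner}\\
G(h+\eps/2)&\le(1+4/\alpha)G(h)&&(\eps\le h<1).\label{growth}
\end{align}
If $G(\eps)=0$, then \eqref{growth} gives $G(1)=0$, that is, $u_\eps(0)=1$. Whenever $u_\eps(x)=1$ and $x\in\Om$, the DPP forces $u_\eps=1$ almost everywhere in $B_\eps(x)$. Repeating this close to the $x_2$-axis, we reach a point where $F=-1$, a contradiction. So $G(\eps)>0$. Since $G$ is even, \eqref{corner} proves the first assertion.

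{\bf Step 3: Size of the corner.} Let $n=2$ and $\gamma=\gamma_0$. By \eqref{corner} it remains to prove that $G(\eps)\ge c\eps^{1+\gamma}$. Suppose instead that $G(\eps)/\eps^{1+\gamma}\to0$ along a sequence $\eps=\eps_j\to0$, and write $u_j=u_{\eps_j}$. By uniqueness, $u_j$ changes sign when the two coordinates are exchanged. Thus $u_j(0)=0$ and $|u_j|\le G(r)$ in $B_r$. By \eqref{growth}, $\Theta(u_j,R\eps_j)\to0$ for each fixed $R\ge1$. Hence there are $r_j\to0$ with $\eps_j/r_j\to0$ and $\Theta(u_j,r_j)\to0$.

Along a subsequence, $u_j$ converges locally uniformly to a $q$-harmonic function $v$ with the same symmetry and monotonicity. We have $v(0)=0$, while $v(x)\to1$ as $x\to e_1$ by Lemma~\ref{lem:bdry}. Since $v$ is even, $E(v,r)=\osc_{B_r}v\ge cr\sup_{B_{r/2}}|Dv|$. By Lemma~\ref{lem:saddle}, there is $\tau>0$ with $\Theta(v,r)\ge3\tau$ for all small $r$.

Choose $t_j\to0$ so slowly that $t_j>r_j$ and $\Theta(u_j,t_j)\ge2\tau$. By \eqref{lip}, $\Theta(u_j,\cdot)$ is continuous on $[r_j,t_j]$ for large $j$. Let $s_j$ be the largest point of this interval where it equals $\tau$. Theorem~\ref{thm:end} gives $\Theta(u_j,\cdot)\le C_0$ on $[\eps_j,1]$, so Lemmas~\ref{lem:blow} and~\ref{lem:amp} apply to $u_j/C_0$. The limits at the scales $s_j$ and $t_j$ are even, and hence centered at the origin. Their amplitudes are $\tau/C_0$ and at least $2\tau/C_0$, respectively. This contradicts Lemma~\ref{lem:amp}.
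\end{proof}

\appendix

\section{Approximation by $q$-harmonic functions}

The first lemma holds for every $\mu$. Its proof uses doubling of variables, as is usual in error estimates for monotone schemes. The device of perturbing the equation to keep the gradient away from zero is taken from \cite{JLM}.

\begin{lemma}\label{lem:rate}
Let $\Om$ be a bounded $C^2$ domain, let $0<\gamma<1$, and let $\|g\|_{C^{1,\gamma}(\overline\Om)}\le H$. Let $v$ be $q$-harmonic with $v=g$ on $\partial\Om$. If $u$ is a solution in $\Om$ with $|u-g|\le H(\dist(\cdot,\partial\Om)+\eps)^{1/2}$ and $\eta=\eps+\|f\|\le1$, then
\[
\sup_\Om|u-v|\le C\eta^\kappa .
\]
Here $C,\kappa>0$ may also depend on $\Om$ and $H$.
\end{lemma}

\begin{proof}
We may assume that $\eta$ is small. By symmetry it suffices to bound $u-v$ from above.

{\bf Step 1: A strict supersolution.} For $0\le\delta\le1$, let $v_\delta$ be the weak solution of $-\Delta_qv_\delta=\delta$ with boundary values $g$. These functions are uniformly bounded by comparison. By Lieberman's global estimate \cite[Theorem 1]{Li}, they are bounded in $C^{1,\sigma}(\overline\Om)$ for some $\sigma>0$. Let $C_1$ be a common Lipschitz constant. Testing the equations with $w=v_\delta-v$ gives $\int|Dw|^q\le C\delta$. The extension of $w$ by zero is Lipschitz, so Poincar\'e's inequality gives
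\begin{equation}\label{stab}
\sup|w|^{n+q}\le C\int|w|^q\le C\delta.
\end{equation}

Let $\delta>0$ be small. Suppose that $B_\delta(\bar y)\subset\Om$ and that a paraboloid $\psi$ with Hessian $-I/\delta$ touches $v_\delta$ from below at $\bar y$. The comparison principle gives
\[
\delta\le-\Delta_q\psi(\bar y)=(n+q-2)\,\delta^{-1}|Dv_\delta(\bar y)|^{q-2}.
\]
By the $C^{1,\sigma}$ bound, $|Dv_\delta|\ge c\delta^{2/(q-2)}$ in a ball about $\bar y$ whose radius is a fixed power of $\delta$. There $v_\delta$ is a classical solution of the uniformly elliptic equation $L_{Dv_\delta}v_\delta=-\delta|Dv_\delta|^{2-q}$. The $C^{0,\sigma}$ norms of its coefficients and right-hand side are bounded by powers of $1/\delta$. Two applications of the Schauder estimates give $N\ge1$, independent of $\delta$ and $\bar y$, with
\[
|Dv_\delta|\ge\delta^N,\qquad|D^2v_\delta|+|D^3v_\delta|\le\delta^{-N}\qquad\text{in }\overline B_{\delta^N}(\bar y).
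\]
If $\eps\le\delta^N$, Lemma~\ref{lem:cons} and the bound $|Dv_\delta|\le C_1$ then imply
\begin{equation}\label{strict}
T_\eps v_\delta(\bar y)-v_\delta(\bar y)\le-c\eps^2\delta+C\eps^3\delta^{-3N}.
\end{equation}

{\bf Step 2: Doubling of variables.} Take $\delta=\eta^{1/(3N+2)}$ and consider
\[
\Psi(x,y)=u(x)-v_\delta(y)-\frac{|x-y|^2}{2\delta}\qquad\text{on }\Om\times\overline\Om .
\]
Choose $(\bar x,\bar y)$ such that $\Psi(\bar x,\bar y)\ge\sup\Psi-\eps^3$ and $\bar y$ maximizes $\Psi(\bar x,\cdot)$. Then $|\bar x-\bar y|\le2C_1\delta$.

Suppose that $\dist(\bar y,\partial\Om)>(2C_1+1)\delta$. Then \eqref{strict} applies, and the DPP holds at $\bar x$. For $|h|<\eps$ we have $u(\bar x+h)-u(\bar x)\le v_\delta(\bar y+h)-v_\delta(\bar y)+\eps^3$. Hence
\[
-\eps^2\|f\|\le T_\eps u(\bar x)-u(\bar x)\le-c\eps^2\delta+C\eps^3\delta^{-3N}.
\]
This gives $c\delta\le C\eta\delta^{-3N}=C\delta^2$, which is false for small $\eta$.

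Thus $\bar x$ and $\bar y$ are within $C\delta$ of $\partial\Om$, and the hypothesis on $u-g$ gives $\sup\Psi\le C\delta^{1/2}$. In particular $u\le v_\delta+C\delta^{1/2}$, and \eqref{stab} completes the proof.
\end{proof}

\begin{lemma}\label{lem:bdry}
Let $u_\eps$ be the value of the random step size game in a bounded domain $\Om$ with a uniform exterior sphere condition. Suppose that $y\in\partial\Om$ and $|F(x)-b|\le\lambda+H|x-y|^2$ outside $\Om$, where $H>0$. Then, for $\eps\le\eps_1$,
\[
|u_\eps(x)-b|\le\lambda+CH(|x-y|+\eps)\qquad\text{in }\Om.
\]
The constants $C$ and $\eps_1$ may depend on $\Om$.
\end{lemma}

\begin{proof}
Take an exterior ball of radius $2\rho$ at $y$, and let $B_\rho(z)$ be internally tangent to it at $y$. Then $|x-z|^2\ge\rho^2+|x-y|^2/2$ on $\overline\Om$. So $\varphi(x)=\rho^{-n}-|x-z|^{-n}$ satisfies $c|x-y|^2-C\eps\le\varphi\le C|x-y|$ within distance $\eps$ of $\Om$. Moreover,
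\[
L_{D\varphi}\varphi=n|x-z|^{-n-2}\big(n-1-(q-1)(n+1)\big)<0.
\]
By Lemma~\ref{lem:cons}, $T_\eps\varphi\le\varphi-c\eps^2$ in $\Om$ for small $\eps$. For large $C$, the function $\psi=b+\lambda+CH(\varphi+C\eps)$ dominates $F$ on the boundary strip of width $\eps$. If $m=\sup_\Om(u_\eps-\psi)$ were positive, the DPP would give $m\le m-cH\eps^2$. Hence $u_\eps\le\psi$. The lower bound is symmetric.
\end{proof}

\section{Planar $q$-harmonic functions}

We use the hodograph method of \cite{Ar,IM}, and identify $\R^2$ with $\mathbb C$. Let $v$ be a nonaffine $q$-harmonic function in a planar domain. Its complex gradient $\partial_1v-i\partial_2v$ is quasiregular \cite{BI}. It therefore equals $P\circ\chi$, where $\chi$ is a quasiconformal homeomorphism and $P$ is holomorphic and nonconstant. If $v$ is entire, then $\chi$ maps onto $\mathbb C$, and $|x|^{1/C}\le|\chi(x)|\le|x|^C$ for large $|x|$; see \cite{AIM}.

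Away from its critical points, $v$ is real analytic. Suppose that $Dv$ is injective near such a noncritical point. The first nonzero Taylor term of degree $j\ge2$ is harmonic after a linear change of variables, so $Dv$ has local degree $1-j$. Hence $j=2$, and $\det D^2v<0$ at the point.

Suppose now that $Dv$, restricted to some domain, is an $m$-fold covering of $\{\rho_0<|\xi|<\rho_1\}$. Its inverse $X(\rho,\theta)$, defined by $Dv(X)=\xi=\rho e^{i\theta}$, is smooth and $2\pi m$-periodic in $\theta$, and is injective within a period. The Legendre transform $\phi=\xi\cdot X-v(X)$ has gradient $X$ and Hessian $(D^2v)^{-1}$. Thus
\begin{equation}\label{hod}
X=e^{i\theta}\Big(\phi_\rho+\frac i\rho\phi_\theta\Big),\qquad
\phi_{\rho\rho}+(q-1)\Big(\frac{\phi_\rho}\rho+\frac{\phi_{\theta\theta}}{\rho^2}\Big)=0.
\end{equation}
Taking Fourier series gives
\begin{equation}\label{four}
\phi=\sum_{l\in\mathbb Z}\big(a_l\rho^{k_l^+}+b_l\rho^{k_l^-}\big)e^{il\theta/m},
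\end{equation}
where $k_l^-<0\le k_l^+$ are the roots of $t^2+(q-2)t=(q-1)(l/m)^2$. The root $k_l^+$ increases with $|l|/m$. For $|l|/m=0,1,2$ it equals $0$, $1$ and $k$, respectively, where by \eqref{g0}
\begin{equation}\label{k}
k=1+1/\gamma_0\in(2,4),\qquad k(k-1)=(q-1)(4-k).
\end{equation}

Let $\phi_0=\rho^k\cos2\theta$, and let $e_\rho,e_\theta$ be the polar frame. The map
\[
X_0=D\phi_0=\rho^{k-1}(k\cos2\theta\,e_\rho-2\sin2\theta\,e_\theta)
\]
is homogeneous and has winding number $-1$. Its Jacobian is
\[
\rho^{2k-4}\big(k(k-1)(k-4)\cos^22\theta-4(k-1)^2\sin^22\theta\big)<0.
\]
So $X_0$ is a homeomorphism of the plane. The formula $U_0(X_0(\xi))=\xi\cdot X_0(\xi)-\phi_0(\xi)$ defines a $C^1$ function with $DU_0=X_0^{-1}$. It is homogeneous of degree $1+\gamma_0$, and it is a smooth solution away from its only critical point, the origin. Hence it is $q$-harmonic. This is the classical homogeneous solution of \cite{Ar,IM}. We put $U=U_0/E(U_0,1)$.

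\begin{lemma}\label{lem:liouville}
Every nonaffine $q$-harmonic function $v$ in $\R^2$ with $v=O(|x|^{1+\gamma_0})$ at infinity has the form \eqref{family}.
\end{lemma}

\begin{proof}
The interior gradient estimate gives $|Dv|=O(|x|^{\gamma_0})$. So $P$ is a polynomial, of some degree $m\ge1$, and \eqref{four} holds for large $\rho$. Both $X$ and $\phi$ grow at most polynomially, so only finitely many $a_l$ are nonzero. The Fourier coefficients decay rapidly on a fixed circle, so the terms with $b_l$ make a bounded contribution to $X$ as $\rho\to\infty$.

The gradient bound gives $|X|\ge c\rho^{k-1}$ for large $\rho$. Hence the largest $l$ with $a_l\ne0$ satisfies $l\ge2m$. By \eqref{hod},
\[
X=B\rho^{k_l^+-1}e^{i\theta}\Big(k_l^+\cos\omega-i\frac lm\sin\omega+o(1)\Big),\qquad\omega=\frac{l\theta}m-\theta_0,
\]
with $B>0$. Over one period this curve winds $m-l\le-m$ times around the origin. It is a Jordan curve, so $m=1$ and $l=2$.

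Thus $Dv$ is a homeomorphism of the plane, and \eqref{four} holds for all $\rho>0$. Since $\phi$ is bounded near $\rho=0$, all $b_l$ vanish. Hence $\phi=a_0+z\cdot\xi+B\rho^k\cos(2\theta-\theta_0)$. Inverting the Legendre transform gives \eqref{family}.
\end{proof}

Define a field with values in $\mathbb C^2$, and its flux, by
\[
\Phi(\xi)=\rho^{1-k}e^{2i\theta}\Big(e_\rho+\frac{2i}ke_\theta\Big),\qquad
Q(v,R)=\int_{\partial B_R}\Phi(Dv)\cdot\frac x{|x|}\,ds.
\]
Here $e_\rho$ and $e_\theta$ are regarded as real vectors.

\begin{lemma}\label{lem:flux}
If $v$ is $q$-harmonic and has no critical points near the annulus $R\le|x|\le R'$, then $Q(v,R)=Q(v,R')$. If $V$ has the form \eqref{family} and $|z|<R$, then $|Q(V,R)|=c_qA^{-1/\gamma_0}$, where $c_q>0$ depends only on $q$.
\end{lemma}

\begin{proof}
In the frame $e_\rho,e_\theta$,
\[
D\Phi=\rho^{-k}e^{2i\theta}\begin{pmatrix}1-k&2i(k-1)/k\\-2i(k-1)/k&(k-4)/k\end{pmatrix}.
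\]
By \eqref{k}, its symmetric part is a multiple of $\operatorname{diag}(q-1,1)$. Thus $\operatorname{div}\Phi(Dv)$ is a multiple of $L_{Dv}v$, and vanishes where $Dv\neq0$. This proves the first assertion.

The flux of $U_0$ may therefore be computed on the curve $\theta\mapsto X_0(1,\theta)$. Its tangent is $-2(k-1)\sin2\theta\,e_\rho+(k-4)\cos2\theta\,e_\theta$. Up to sign, the flux is
\[
\int_0^{2\pi}e^{2i\theta}\Big((k-4)\cos2\theta+\frac{4i(k-1)}k\sin2\theta\Big)d\theta=\pi\Big(k-4-\frac{4(k-1)}k\Big)<0.
\]
Translations and rotations do not change the modulus of the flux around the center. Multiplying the function by $A$ multiplies it by $A^{1-k}=A^{-1/\gamma_0}$.
\end{proof}

\begin{lemma}\label{lem:saddle}
Let $v$ be nonconstant and $q$-harmonic in a planar domain containing the origin. If $Dv(0)=0$ and $x_1\partial_1v\ge0\ge x_2\partial_2v$, then $|Dv(x)|\ge c|x|^{\gamma_0}$ near the origin, where $c>0$ depends on $v$.
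\end{lemma}

\begin{proof}
The zeros of $P\circ\chi=(\partial_1v,-\partial_2v)$ are isolated, and this field has nonnegative scalar product with $x$. Its index at the origin is therefore $1$. So $\chi(0)$ is a simple zero of $P$, and $Dv$ is a homeomorphism near the origin. Thus \eqref{four} holds with $m=1$ for small $\rho$. Since $\phi$ is bounded and $X\to0$ as $\rho\to0$, all $b_l$ and $a_{\pm1}$ vanish. The remaining coefficients decay rapidly on a fixed circle, so $|X|\le C\rho^{k-1}=C\rho^{1/\gamma_0}$.
\end{proof}

\end{document}
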